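\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Id}{\mathrm{Id}}

\title[Line arrangements: monodromy and matchings]{Line arrangements of low degree: monodromy and perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dimca, Ibadula and M\u{a}cinic proved that an essential arrangement of at most $14$ lines, with points of multiplicity at most $5$ and non-trivial monodromy on the first cohomology of its Milnor fiber, is a $(3,q)$-net or a $(4,3)$-net. We give a short, self-contained proof, which also covers $15$ lines. The main step is to count the perfect matchings of three graphs on six vertices.
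\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\A$ be an arrangement of $d$ lines in $\PP^2\C$, with reduced equation $Q=0$ and complement $M$. We assume throughout that $\A$ is essential, that is, its lines have no common point. Multiplication by $\exp(2\pi i/d)$ is an automorphism $h$ of the Milnor fiber $F=\{Q=1\}\subset\C^3$, and it induces the monodromy operator $h^1$ on $H^1(F)=H^1(F,\C)$.

\medskip

A long-standing problem is to compute $h^1$ from the intersection lattice of $\A$. For arrangements with only double and triple points, Libgober \cite{Li2} showed that $h^1\ne\Id$ forces $\A$ to be a $3$-net. Dimca, Ibadula and M\u{a}cinic \cite[Theorem 3.8]{DIM} allowed higher multiplicities: \emph{if $d\le14$, all points have multiplicity at most $5$ and $h^1\neq \Id$, then $\A$ is a reduced $(3,q)$-net with $q\le4$ or a reduced $(4,3)$-net.} It follows that, in this range, the lattice decides whether $h^1$ is trivial. This is the theorem reproved here. The classification of small nets in \cite[Section 2]{DIM} is a separate result, which we neither use nor revisit.

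The proof in \cite{DIM} turns an eigenvalue of $h^1$ into weights modulo a prime $p$ on the lines, and then treats each degree separately. For $d=12$ it combines Libgober's theorem with a case analysis of incidences. For $d=14$ it uses Pascal's theorem and its converse to reach four polynomial equations in four unknowns, which must be checked to have no admissible solution. The smaller degrees are left to the reader.

Later, Papadima and Suciu \cite[Theorem 1.6]{PS2} settled the prime $3$ in all degrees, and Lemma \ref{three} below is their argument. Recently Xie, Yu and Zheng \cite{XYZ} proved, by Hodge theory and Hirzebruch's inequality, that the eigenvalues of $h^1$ always have order at most $5$. We compare their method with ours in Remark \ref{limits}.

\medskip

In section 2 we recall the two standard links between monodromy, weights and nets. We include short proofs, so that the paper rests only on classical facts.

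In section 3 we prove the theorem for all $d\le15$ at once, see Theorem \ref{main}. The real case is $p=2$, where the weights color the lines red and blue. The blue lines are distinct perfect matchings of a regular graph on the red lines, and counting leaves two graphs. The first is $K_{3,3}$, whose even and odd matchings give the $(4,3)$-net. The second is the octahedron, which we exclude by averaging one equation over two signs.

The two-coloring comes from \cite{DIM}, see also \cite[Section 3.3]{TY}, and the eight matchings of the octahedron are listed in the proof of \cite[Lemma 3.6]{DIM}. What we add is the use of matchings in every degree, the averaging argument, and a short count for $p=5$.

\medskip

For a point $X$, we write $\A_X$ for the set of lines of $\A$ through $X$, and $m_X=|\A_X|$ for its multiplicity.

\section{Monodromy and weights}

\begin{definition}
Let $k\ge3$. We call $\A$ a (reduced) \emph{$(k,q)$-net} if it can be partitioned into classes $\A_1,\dots,\A_k$ of $q$ lines each, so that the intersection point of any two lines from different classes lies on exactly one line of each class.
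\end{definition}

\begin{definition}
Let $p$ be a prime and $w:\A\to\F_p$ a map. A point $X$ is \emph{mixed} if $w$ takes at least two values on $\A_X$. We call $w$ a \emph{$p$-weighting} if it is non-constant and every mixed point $X$ satisfies
\begin{equation}\label{mixed}
p\mid m_X\qquad\text{and}\qquad \sum_{L\in\A_X}w(L)=0 .
\end{equation}
\end{definition}

The next statement is well known. Part (1) is due to Libgober \cite{Li1}. Part (2) follows from the modular bound of \cite{CO} and \cite[Theorem 11.3]{PS1}, together with \cite[Lemma 3.3]{LY}. Our proof uses the classical interpretation of twisted cocycles as affine actions, familiar from the work of Burde and de Rham on knots.

\begin{prop}\label{weights}
Suppose that $h^1$ has an eigenvalue of order $m>1$.
\begin{enumerate}
\item The multiplicity of some intersection point is divisible by $m$.
\item If $m$ is a power of a prime $p$, then $\A$ has a $p$-weighting.
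\end{enumerate}
\end{prop}

\begin{proof}
Put $G=\pi_1(M)$. Decomposing the cohomology of the cyclic cover $F\to M$ into eigenspaces, we get $H^1(G,K_\rho)\ne0$, where $\rho$ sends every meridian to one primitive $m$-th root of unity $\zeta$, and $K=\Q(\zeta)$. A cocycle $f$ which is not a coboundary defines an action $g\cdot t=\rho(g)t+f(g)$ of $G$ on $K$ with no common fixed point. A meridian $g$ acts by $t\mapsto\zeta t+(1-\zeta)c(g)$, where $c(g)$ is its unique fixed point.

Let $X$ be a point of multiplicity $n\ge1$. The local fundamental group of $M$ at $X$ is generated by meridians $g_1,\dots,g_n$ of the lines through $X$, whose product $\gamma=g_1\cdots g_n$ commutes with each of them. If $\zeta^n\ne1$, then $\gamma$ has a unique fixed point, and each $g_i$ must fix it. If $\zeta^n=1$, then $\gamma$ is the translation by $(1-\zeta)\sum\zeta^{i-1}c(g_i)$, and this translation is trivial because it commutes with $g_1$. Thus
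\begin{equation}\label{local}
c(g_1)=\dots=c(g_n)\ \text{ if } m\nmid n,\qquad
\sum_{i=1}^n\zeta^{i-1}c(g_i)=0\ \text{ if } m\mid n .
\end{equation}

(1) Suppose not, and fix $L\in\A$. View the $G$-set $K$ as a locally constant sheaf of sets on $M$. By \eqref{local}, its direct image on $\PP^2\C$ has a one-element stalk at each point of $L$. Hence it has a section over $L$, and so over a neighborhood of $L$. This neighborhood contains a generic line $L'$, and $\pi_1(L'\cap M)\to G$ is onto by Zariski's theorem. So $G$ has a fixed point, a contradiction.

(2) The localization $R$ of $\Z[\zeta]$ at the prime $(1-\zeta)$ is a discrete valuation ring with residue field $\F_p$. Choose meridians $g_L$, $L\in\A$, which generate $G$. The points $c(g_L)$ are not all equal. Move one of them to the origin and divide by one of least valuation. In the new coordinate they all lie in $R$, and both $0$ and $1$ occur. So $w(L)=c(g_L)\bmod(1-\zeta)$ is non-constant.

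Now $G$ preserves $R$ and acts trivially on $R/(1-\zeta)$. Any meridian of $L$ is a conjugate $gg_Lg^{-1}$, so its fixed point $g\cdot c(g_L)$ also reduces to $w(L)$. Reducing \eqref{local} modulo $1-\zeta$ gives \eqref{mixed}.
\end{proof}

The next fact is also standard, see \cite{FY} and \cite[Theorem 3.1]{DP}. It is needed only for the converse in Theorem \ref{main}.

\begin{prop}\label{converse}
If $\A$ is a $(k,q)$-net, then $h^1\ne\Id$.
\end{prop}

\begin{proof}
Let $Q_i=0$ be the equation of $\A_i$. For $i\ge3$, a line of $\A_i$ contains $q$ base points of the pencil spanned by $Q_1,Q_2$, so it lies in the member through any further point of that line. Two lines of $\A_i$ meet outside the base locus, so they lie in the same member. Hence $Q_i$ belongs to the pencil, and $Q=P(Q_1,Q_2)$ for a square-free binary form $P$ of degree $k$.

The map $(Q_1,Q_2)$ from $F$ to the smooth connected curve $S=\{P=1\}$ is dominant, hence injective on $H^1$. It carries $h$ to multiplication by $\exp(2\pi i/k)$. The latter generates a free action on $S$ whose quotient is $\PP^1$ minus $k$ points. So $\chi(S)=k(2-k)$ and $\dim H^1(S)=(k-1)^2$, while the invariant part has dimension only $k-1$.
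\end{proof}

\section{Weights and nets}

In this section $\A$ has $d\le15$ lines and all its points have multiplicity at most $5$. We begin with the odd primes.

\begin{lemma}[\cite{PS2}]\label{three}
If $\A$ has a $3$-weighting, then it is a $(3,d/3)$-net.
\end{lemma}

\begin{proof}
A mixed point is a triple point whose weights have sum zero and are not all equal, so they are $0,1,2$. Thus each mixed point lies on exactly one line of each weight. The mixed points on a line of one weight give a bijection between the lines of the other two weights, so the three classes have the same size.
\end{proof}

\begin{lemma}\label{five}
The arrangement $\A$ has no $5$-weighting.
\end{lemma}

\begin{proof}
Suppose it has one. A mixed point has multiplicity $5$, and no weight occurs there more than three times, since $4a+b=0$ implies $a=b$ in $\F_5$. Choose a mixed point and a line $L\in\A$ missing it. Two of the lines through this point differ from $L$ in weight, so $L$ contains two mixed points $X\ne Y$.

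The four other lines through $X$ meet the four other lines through $Y$ in $16$ distinct points. Neither quadruple has constant weight, so at most $3\cdot3+1\cdot1=10$ of the $16$ pairs have equal weights. Hence at least $6$ of these points are mixed. Each of them lies on three of the $d-9\le6$ lines that miss $X$ and $Y$, and so accounts for three pairs of those lines. This gives $6\cdot3\le\binom62$, which is false.
\end{proof}

For $p=2$ we need one fact of plane geometry. Signs are identified with $\pm1$.

\begin{lemma}\label{six}
Let $A_+,A_-,B_+,B_-,C,C'$ be six lines in $\PP^2\C$, no three of them concurrent. Then at least one of the eight triples of points
\begin{equation}\label{triples}
\begin{gathered}
\{C\cap A_\epsilon,\ C'\cap B_\delta,\ A_{-\epsilon}\cap B_{-\delta}\},\\
\{C'\cap A_\epsilon,\ C\cap B_\delta,\ A_{-\epsilon}\cap B_{-\delta}\},
\end{gathered}
\qquad \epsilon,\delta=\pm1,
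\end{equation}
is not collinear.
\end{lemma}

\begin{proof}
Suppose all are collinear. Choose coordinates in which $A_\epsilon$ is $\epsilon x=z$ and $B_\delta$ is $\delta y=z$. Write $C$ as $ax+by+cz=0$ and $C'$ as $a'x+b'y+c'z=0$. Since $C$ misses $B_+\cap B_-=(1:0:0)$ and $C'$ misses $A_+\cap A_-=(0:1:0)$, we have $ab'\ne0$.

The lines joining $A_{-\epsilon}\cap B_{-\delta}=(-\epsilon:-\delta:1)$ to $C\cap A_\epsilon$ and to $C'\cap B_\delta$ are
\begin{align*}
2(ax+by+cz)+(c-\epsilon a-\delta b)(\epsilon x-z)&=0,\\
2(a'x+b'y+c'z)+(c'-\epsilon a'-\delta b')(\delta y-z)&=0 .
\end{align*}
They coincide, so their coefficients of $x$ and $y$ are proportional:
\[
\epsilon\delta\,(c+\epsilon a-\delta b)(c'-\epsilon a'+\delta b')=4a'b .
\]
Averaging over the four choices of signs gives $ab'+a'b=4a'b$, that is, $ab'=3a'b$. Exchanging $C$ and $C'$ gives $a'b=3ab'$. Hence $ab'=9ab'$, a contradiction.
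\end{proof}

\begin{prop}\label{two}
If $\A$ has a $2$-weighting, then it is a $(4,3)$-net.
\end{prop}

\begin{proof}
The weighting divides $\A$ into $r$ red and $s$ blue lines, where $1\le r\le s$. By \eqref{mixed}, each mixed point lies on exactly two red and two blue lines. Let $\Gamma$ be the graph whose vertices are the red lines and whose edges are the mixed points, each joining the two red lines through it.

A red line meets the blue lines two at a time, so $\Gamma$ is regular of degree $s/2$. A blue line meets the red lines two at a time, so its mixed points form a perfect matching of $\Gamma$. In particular $r$ and $s$ are even. If $r=2$, all the lines pass through the only mixed point, and $\A$ is not essential. So $r\ge4$, and each blue line contains at least two mixed points, which determine it. Therefore
\begin{center}
\emph{the blue lines are $s$ distinct perfect matchings of $\Gamma$.}
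\end{center}
A graph on four vertices has at most three perfect matchings, so $r\ne4$. As $r+s\le15$, we are left with $r=6$ and $s\in\{6,8\}$.

\medskip

{\it Case (1): $s=6$.} The complement of $\Gamma$ is regular of degree $2$, so it is a hexagon or two triangles. For the hexagon, $\Gamma$ consists of two triangles joined by three disjoint edges. A perfect matching uses one or all of these three edges and is determined by that choice. This gives only four matchings, which is too few.

Hence $\Gamma=K_{3,3}$. Call its parts $\A_1$ and $\A_2$, and number the lines of each from $1$ to $3$. The perfect matchings are the six permutations of $\{1,2,3\}$, so all of them are blue lines. Let $\A_3$ consist of the even permutations and $\A_4$ of the odd ones. For any $i,j$, exactly one even and one odd permutation send $i$ to $j$. Thus each of the nine mixed points lies on exactly one line of each of $\A_1,\dots,\A_4$. For any two classes, these nine points account for all nine pairs formed by a line of each. So $\A$ is a $(4,3)$-net.

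\medskip

{\it Case (2): $s=8$.} The complement of $\Gamma$ consists of three disjoint edges, say $A_+A_-$, $B_+B_-$ and $CC'$. A perfect matching of $\Gamma$ cannot pair $C,C'$ with $A_+,A_-$, since this leaves $B_+,B_-$ unmatched. Likewise it cannot pair them with $B_+,B_-$. So the perfect matchings are exactly the eight triples \eqref{triples}, and each of them lies on a blue line. Among any three red lines two are adjacent in $\Gamma$, and their common point lies on no third red line. So no three red lines are concurrent, and we contradict Lemma \ref{six}.
\end{proof}

\begin{theorem}\label{main}
Let $\A$ be an essential arrangement of $d\le15$ lines in $\PP^2\C$ whose points have multiplicity at most $5$. Then $h^1\ne\Id$ if and only if $\A$ is a reduced $(3,q)$-net, with $d=3q$, or a reduced $(4,3)$-net. In particular, the intersection lattice of $\A$ determines whether $h^1$ is trivial.
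\end{theorem}

\begin{proof}
Suppose $h^1\ne\Id$. Since $h^1$ has finite order, it has an eigenvalue of some order $m>1$. By Proposition \ref{weights}, we have $m\in\{2,3,4,5\}$, and $\A$ has a $p$-weighting for some $p\in\{2,3,5\}$. Now apply Proposition \ref{two}, Lemma \ref{three} or Lemma \ref{five}, respectively. The converse is Proposition \ref{converse}. Finally, being a net is by definition a property of the intersection lattice.
\end{proof}

For $d\le14$ we have $q\le4$, and we recover \cite[Theorem 3.8]{DIM}. The example with $15$ lines in \cite[Remark 3.7]{DIM} has points of multiplicity $6$, so it does not conflict with Theorem \ref{main}.

\begin{remark}\label{limits}
(i) Case (2) cannot be excluded by counting alone. In $\PP^2(\F_4)$ there are six lines with no three concurrent, and it is classical that the other $15$ lines realize their $15$ perfect matchings. So the configuration of Case (2) exists over $\F_4$.

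(ii) The eigenvalue $-1$ for $d=14$ can also be excluded with deeper tools. By \cite[Theorem 1.5]{XYZ} it would require at least $13$ quadruple points. These leave at most $13$ double or triple points, whereas Hirzebruch's inequality requires at least $14$. That route relies on Hodge theory for a compactification of $F$ and on the Bogomolov--Miyaoka--Yau inequality.

(iii) With $16$ lines, a $2$-weighting no longer forces a $4$-net. Yoshinaga's icosidodecahedral arrangement \cite{Yo} has only double and quadruple points and carries a $2$-weighting. Being real, it is not a $4$-net, see \cite{TY}.
\end{remark}

\begin{remark}
Together with \cite{PS2}, the results above determine $h^1$ up to conjugacy. The $p$-weightings and the constant maps form a vector space over $\F_p$; write $1+\beta_p$ for its dimension. In a $(4,3)$-net, two lines of one class meet in a point of multiplicity at most $3$, so a $2$-weighting is constant on each class, and $\beta_2=2$. Otherwise $\beta_2=0$, by Proposition \ref{two}.

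By \cite[Theorem 1.6]{PS2}, each primitive cube root of unity is an eigenvalue of multiplicity $\beta_3$ when no point has multiplicity $6,9,\dots$. By \cite[Theorem 1.7]{PS2}, each of $-1,\pm i$ has multiplicity $2$ for a $4$-net with $\beta_2\le2$. Under the hypotheses of Theorem \ref{main} we therefore get
\[
\det(t\,\Id-h^1)=(t-1)^{d-1}(t^2+t+1)^{\beta_3}(t^3+t^2+t+1)^{\beta_2},
\]
as predicted by the strong form of \cite[Conjecture 1.9]{PS2}.
\end{remark}

\end{document}
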